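\documentclass[journal]{IEEEtran}
\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\cC}{\mathcal{C}}
\providecommand{\proof}{\IEEEproof}
\providecommand{\endproof}{\endIEEEproof}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\title{Excluding 1-perfect codes in the Johnson scheme without a search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Gordon proved, with the help of two computer searches, that $J(n,w)$
  has no nontrivial perfect single error-correcting code for
  $n<2^{250}$.  The recent proof of Delsarte's conjecture by Etzion,
  Zhang and Zhong takes this theorem as an input.  We give a short,
  self-contained proof of it that needs no search.  The only tabulated
  data are eight logarithms and the leading binary digits of $\sqrt2$,
  $\sqrt[3]{2}$ and $\sqrt[3]{4}$.
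\end{abstract}

\section{Introduction}

Call the $w$-subsets of a fixed $n$-set {\em words}.  They form the
Johnson graph $J(n,w)$, in which the distance from $c$ to $c'$ is
$|c\setminus c'|$.  Put $v=n-w$.  A sphere of radius one contains
$$
\Phi = 1+wv
$$
words, and a code is {\em 1-perfect} if every word lies in the sphere
of exactly one codeword.  The trivial examples are a single word when
$\min(w,v)\leq 1$, and two complementary triples in $J(6,3)$.
Delsarte's conjecture \cite{delsarte} says, for radius one, that there
are no others.

Etzion and Schwartz \cite{es} showed that a 1-perfect code is a design
of high strength, and excluded $n\leq 50{,}000$.  Gordon \cite{gordon}
deduced that every prime factor of $\Phi$ has a power close to $v$.  He
then excluded $n<2^{250}$ by two searches for close pairs of powers,
which ran for nine hours in all.  In 2026 Etzion, Zhang and Zhong
\cite{ezz} (see also \cite{zz}) proved the whole conjecture.  For
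radius one they quote Gordon's theorem and treat $n \geq 2^{250}$, so
their proof still rests on those searches.

Here we prove Gordon's theorem directly.  Since $\Phi$ is even, all
the powers in question lie near one power $2^m$.  This rules out the
odd primes up to 23, which keeps the other exponents small.  A sum of
their reciprocals then has a small denominator, and this forces the
powers to within $3\cdot 2^{m/3}$ of $2^m$.  Three binary expansions
show that no odd square or cube is so close, and without squares and
cubes there are too few primes to account for $\Phi$.

Sections~\ref{sec:reg} and~\ref{sec:div} are known in substance, and
are proved in full for completeness.  From Zhang and Zhong \cite{zz}
we also take the idea of summing reciprocals over one factor of $\Phi$
and using the denominator of the sum.  They too compare powers with
that of a small prime known to divide the sphere size, and for radius
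two they do so by continued fractions.  Our contribution is the
argument of Sections~\ref{sec:pow} and~\ref{sec:bound}, which combines
these ideas with binary expansions so that no search remains.

Taking complements if necessary, we may suppose that $w\leq v$.  From
now on $\cC$ is a nontrivial 1-perfect code and $n<2^{250}$.  Thus
$w\geq 2$ and $(n,w)\neq(6,3)$.

\section{Regularity and Parity}\label{sec:reg}

The parametrization below goes back to Martin \cite{martin}.  The
divisibility comes from the regularity studied in \cite{es}, and is
used for all radii in \cite{ezz}.

\begin{theorem}\label{thm:reg}
There are integers $1\leq x\leq y$ such that, with
$$
L=xy+1,\qquad M=(x+1)(y+1)+1,
$$
we have $w=L+x$, $v=L+y$, $\Phi=LM$, and
\begin{equation}\label{eq:row}
\Phi \;\Big|\; \binom{M}{i} \qquad\mbox{for } x<i<M-x .
\end{equation}
\end{theorem}

\begin{proof}
Let $\lambda(T)$ be the number of codewords containing a set $T$, and
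let $|T|=t$ with $1\leq t\leq w$.  The sphere around a codeword $c$
has $1+(w-t)v$ words containing $T$ if $T\subseteq c$, has $w-t+1$ of
them if $|T\setminus c|=1$, and otherwise has none.  The number of
codewords of the second kind is
$\sum_{a\in T}\lambda(T\setminus\{a\})-t\lambda(T)$.  Hence
$$
\sigma(t)\lambda(T)+(w-t+1)\sum_{a\in T}\lambda(T\setminus\{a\})
=\binom{n-t}{w-t},
$$
where
$$
\sigma(t)=(w-t)(v-t)+1-t=\Phi-t(n+1-t).
$$
So if $\lambda$ is constant on $(t-1)$-sets and $\sigma(t)\neq0$, it
is constant on $t$-sets.  It is not constant on $w$-sets, so $\sigma$
has a least integer root $L$ in $[1,w]$, and $\lambda$ is constant on
$t$-sets for each $t<L$.

Put $x=w-L$ and $y=v-L$.  Then $\sigma(L)=0$ says that $L=xy+1$, and
also that $\Phi=LM$ with $M=n+1-L=(x+1)(y+1)+1$.  We have $x\geq1$,
since $x=0$ gives $w=1$.

Let $A$ and $B$ be disjoint sets with $|A|+|B|=L-1$.  By inclusion and
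exclusion, the number of codewords that contain $A$ and miss $B$
depends only on $|A|$.  It therefore equals its average,
$$
|\cC|\binom{M}{w-|A|}\Big/\binom{n}{w}=\frac1\Phi\binom{M}{w-|A|}.
$$
This proves (\ref{eq:row}) for $x<i\leq w$.  Since $2w\geq M$, the
rest follows from $\binom{M}{i}=\binom{M}{M-i}$.
\end{proof}

The formulas for $L$ and $M$ give
\begin{equation}\label{eq:sizes}
x^2<L<M-x,\quad M\leq n,\quad \frac ML\leq\Bigl(1+\frac1x\Bigr)^2 .
\end{equation}

The next lemma reflects the Steiner systems that Etzion \cite{etzion}
found inside a perfect code.

\begin{lemma}\label{lem:even}
$\Phi$ is even.
\end{lemma}

\begin{proof}
Fix a codeword $c$, a point $a\in c$, and two points $b,b'\notin c$.
For $a'\in c\setminus\{a\}$, replace $a,a'$ in $c$ by $b,b'$.  The
resulting word is at distance 2 from $c$.  The codeword that covers it
is then at distance exactly 3 from $c$, and arises from $c$ by
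replacing $a,a',a''$ by $b,b',b''$ for some $a''$ and $b''$.  Starting
from $a''$ leads to the same codeword, so $a'\leftrightarrow a''$
divides $c\setminus\{a\}$ into pairs.  Thus $w$ is odd.  Taking
complements, $v$ is odd too.
\end{proof}

\section{Prime Divisors of $\Phi$}\label{sec:div}

By Kummer's theorem, the exponent of a prime $p$ in $\binom{M}{i}$ is
the number of carries in the base $p$ addition of $i$ and $M-i$.
Write $\alpha_p=\lfloor\log_p M\rfloor$.  The following is Gordon's
theorem on the divisors of $\Phi$ \cite{gordon}, with the sharper
interval of \cite{ezz}.

\begin{theorem}\label{thm:short}
Every prime $p\mid\Phi$ satisfies
\begin{equation}\label{eq:short}
M-x\leq p^{\alpha_p}\leq M,
\end{equation}
and the exponents $\alpha_p$ of these primes are pairwise coprime.  If
$p\mid L$, then $\alpha_p\geq2$ and $p^2\nmid L$.
\end{theorem}

\begin{proof}
Let $P=p^{\alpha_p}$.  Since $p\leq M$, we have $P^2\geq pP>M>x^2$.
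Adding $P$ to $M-P$ produces no carry, so $p\nmid\binom MP$.  As
$P>x$, (\ref{eq:row}) forces $P\geq M-x$.

If two exponents had a common factor $g\geq2$, the interval
(\ref{eq:short}) would contain two powers $A^g<B^g$.  But
$B^g-A^g>A^{g-1}\geq\sqrt{M-x}>x$.

If $p\mid L$, then $p<M-x\leq P$, so $\alpha_p\geq2$ and
$$
x<\sqrt P\leq P/p\leq M/2<M-x .
$$
Write $M=P+r$, with $0\leq r\leq x<P/p$.  Adding $P/p$ to
$(p-1)P/p+r$ produces exactly one carry, so (\ref{eq:row}) with
$i=P/p$ shows that $p^2\nmid\Phi$.
\end{proof}

Put $m=\alpha_2$.  Then $m<250$, and by Lemma~\ref{lem:even} the power
$2^m$ lies in the interval (\ref{eq:short}).  With (\ref{eq:sizes})
this gives

\begin{corollary}\label{cor:near}
For each odd prime $q\mid L$, the exponent $\alpha_q$ is coprime to
$m$, and
\begin{equation}\label{eq:near}
|q^{\alpha_q}-2^m|\leq x<2^{m/2}.
\end{equation}
\end{corollary}

If $x=1$, then $M=2L+1$ and so $2^m=2L$.  Since $L$ is squarefree,
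this means $L=2$ and $(n,w)=(6,3)$.  Therefore $x\geq2$, and
\begin{equation}\label{eq:Lbig}
L\geq5,\qquad L\geq \tfrac49M\geq\tfrac49\, 2^m .
\end{equation}

\section{Powers Near $2^m$}\label{sec:pow}

We first dispose of small $m$ and small $q$.

\begin{lemma}\label{lem:ten}
$m\geq10$.
\end{lemma}

\begin{proof}
For $m\leq9$, the only odd prime powers with exponent at least 2 that
differ from $2^m$ by less than $2^{m/2}$ are $3^2$ $(m=3)$, $3^3$
$(m=5)$, $5^3$ and $11^2$ $(m=7)$, $3^5$ $(m=8)$, and $23^2$ $(m=9)$.
So $L$ divides 110 if $m=7$, divides 46 if $m=9$, and otherwise
divides 6.  By (\ref{eq:Lbig}), $L$ is 6 or 110.  Then $xy=L-1$ is
prime, contrary to $x\geq2$.
\end{proof}

We use two standard facts about an irrational number $\theta$
\cite[Theorems 19 and 13]{khinchin}.  A reduced fraction $m/k$ with
$|k\theta-m|<1/(2k)$ is a convergent of $\theta$.  If $m/k$ is a
convergent and the next one has denominator $k'$, then
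$|k\theta-m|>1/(k+k')$.

\begin{table}[t]
\begin{center}
\begin{tabular}{|r|c|l|}
\hline
$q$ & $\log_2 q$ & convergents \\\hline
3  & 1.58496250 & 19/12, 65/41, 84/53, 485/306\\
5  & 2.32192809 & 65/28, 137/59, 339/146\\
7  & 2.80735492 & 14/5, 73/26, 306/109\\
11 & 3.45943162 & 38/11, 45/13, 83/24, 128/37, 3283/949\\
13 & 3.70043972 & 11/3, 26/7, 37/10, 840/227\\
17 & 4.08746284 & 45/11, 94/23, 327/80\\
19 & 4.24792751 & 17/4, 497/117\\
23 & 4.52356196 & 95/21, 864/191\\
\hline
\end{tabular}
\end{center}
\caption{Convergents of $\log_2q$ with Numerator from 10 to the First
Beyond 250}\label{tab:log}
\end{table}

\begin{lemma}\label{lem:29}
Every odd prime $q\mid L$ is at least 29.
\end{lemma}

\begin{proof}
Let $k=\alpha_q$.  Dividing (\ref{eq:near}) by $2^m$ and taking
logarithms gives
$$
|k\log_2q-m|<2^{1-m/2}.
$$
Since $m\geq10$ and $q\geq3$, we have $4k<8m/3<2^{m/2}$.  So $m/k$ is
a convergent of $\log_2q$, and
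$$
2^{m/2-1}<k+k'.
$$
Suppose that $q\leq23$.  In Table~\ref{tab:log} we always have
$k+k'<1000$, so $m\leq21$.  This leaves $11/3$, $14/5$, $17/4$ and
$19/12$.  For these $k+k'$ is $10$, $31$, $121$ and $53$, whereas
$2^{m/2-1}$ is at least $22$, $64$, $181$ and $362$.
\end{proof}

Let $E$ be the set of exponents $\alpha_q$ of the odd primes
$q\mid L$.  These exponents are at least 2 and pairwise coprime, and
hence distinct.  Put
$$
\Sigma=\sum_{k\in E}\frac1k,\qquad S=\sum_{p\mid L}\frac1{\alpha_p},
$$
so that $S$ is $\Sigma$ or $\Sigma+1/m$.  Since $L$ is squarefree,
(\ref{eq:short}) gives
\begin{equation}\label{eq:S}
(M-x)^S\leq L\leq M^S,\qquad L\leq 2M^\Sigma .
\end{equation}

\begin{lemma}\label{lem:sum}
$5/6<\Sigma\leq S<1$.
\end{lemma}

\begin{proof}
We have $S<1$ because $L<M-x$.  By (\ref{eq:Lbig}) and (\ref{eq:S}),
$M^{1-\Sigma}\leq9/2$.  If $\Sigma\leq5/6$, then
$M\leq(9/2)^6<29^3$, so $E\subseteq\{2\}$ by Lemma~\ref{lem:29}.  But
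then $\Sigma\leq1/2$ and $M\leq(9/2)^2$, contrary to
Lemma~\ref{lem:ten}.
\end{proof}

We can now shorten the interval in (\ref{eq:near}), using Hanson's
bound $\mathrm{lcm}(1,2,\ldots,h)<3^h$ \cite{hanson}.

\begin{theorem}\label{thm:shorter}
$m\geq34$ and $x<3\cdot2^{m/3}$.
\end{theorem}

\begin{proof}
Let $h=\max E$.  A set of pairwise coprime integers from
$\{2,\ldots,6\}$ has reciprocal sum at most $5/6$, unless it is
$\{2,3,5\}$, whose sum exceeds 1.  So $h\geq7$ by
Lemma~\ref{lem:sum}.  By (\ref{eq:near}) and Lemmas~\ref{lem:ten}
and~\ref{lem:29}, $29^h<\frac{33}{32}2^m$, and hence $27^h<2^m$.  As
$27^7>2^{33}$, we get $m\geq34$.

Let $K=\mathrm{lcm}(1,2,\ldots,h)$, so that $K<3^h<2^{m/3}$.  The
number $1-S$ is a positive integer multiple of $1/(mK)$.  Therefore,
by (\ref{eq:S}) and (\ref{eq:sizes}),
$$
2^{1/K}\leq M^{1/(mK)}\leq M^{1-S}\leq \frac ML<e^{2/x}.
$$
Thus $x<2K/\ln2<3K$.
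\end{proof}

\section{The Lower Bound for $n$}\label{sec:bound}

A square or cube this close to $2^m$ would show up as a long block of
equal binary digits in one of the numbers of Table~\ref{tab:roots}.
Each line of that table can be confirmed by squaring or cubing.

\begin{table}[t]
\begin{center}
\begin{tabular}{|c|l|}
\hline
$\sqrt2$ & {\tt 1.6A09 E667 F3BC C908 B2FB 1366 EA95 7D3E}\\
$\sqrt[3]{2}$ & {\tt 1.428A 2F98 D728 AE22 3DDA B715}\\
$\sqrt[3]{4}$ & {\tt 1.965F EA53 D6E3 C82B 0599 9AB4}\\
\hline
\end{tabular}
\end{center}
\caption{Truncated Hexadecimal Expansions}\label{tab:roots}
\end{table}

A block of seven or more equal binary digits contains a whole
hexadecimal digit {\tt 0} or {\tt F}, so long blocks are easy to spot.
In the table there are two: seven ones at {\tt 7F3} in $\sqrt2$, and
eight ones at {\tt 5FE} in $\sqrt[3]{4}$.  The second accounts for the
pair $3251^3$, $2^{35}$ found in \cite{gordon}.

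\begin{lemma}\label{lem:six}
No element of $E$ is divisible by 2 or 3.
\end{lemma}

\begin{proof}
Suppose that $q^{\alpha_q}=N^\ell$, with $\alpha_q\in E$ divisible by
$\ell\in\{2,3\}$.  Then $\ell\nmid m$, so $2^{m/\ell}=2^t\xi$, where
$t=\lfloor m/\ell\rfloor$ and $\xi$ is in Table~\ref{tab:roots}.  Let
$b$ be the number of consecutive equal binary digits of $\xi$ starting
at place $t+1$ after the point.  The distance from $2^t\xi$ to any
integer exceeds $2^{-b-1}$.  Factoring $N^\ell-2^m$, we get
$$
x\geq|N^\ell-2^m|>2^{-b-1}\,2^{m(1-1/\ell)} .
$$
By Theorem~\ref{thm:shorter} and $\log_23<1.6$, it follows that
\begin{equation}\label{eq:last}
m\Bigl(\frac23-\frac1\ell\Bigr)<b+2.6 .
\end{equation}

If $\ell=3$, then $t\leq82$, and the table gives $b\leq8$.  So
(\ref{eq:last}) gives $m<32$, contrary to $m\geq34$.

If $\ell=2$, then $17\leq t\leq124$, and the table gives $b\leq7$.  So
$m\leq57$ and $t\leq28$.  Places 17 to 32 of $\sqrt2$ read
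$$
1110\;0110\;0110\;0111,
$$
so in fact $b\leq2$.  Now (\ref{eq:last}) gives $m<28$, again a
contradiction.
\end{proof}

Since $29^{52}>2^{250}$, Lemma~\ref{lem:29} shows that every element
of $E$ is at most 51.  The least prime factors of these elements are
distinct, and by Lemma~\ref{lem:six} they are at least 5.  Hence
$$
\Sigma\leq\sum_{\substack{5\leq p\leq47\\ p\ \mathrm{prime}}}\frac1p
=0.828\ldots<\frac56 ,
$$
which contradicts Lemma~\ref{lem:sum}.  This proves

\begin{theorem}
If $n<2^{250}$, then $J(n,w)$ contains no nontrivial 1-perfect code.
\end{theorem}

\end{document}
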